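\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ssp}{ssp}
\DeclareMathOperator{\pc}{pc}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Separating path systems in Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $n$-vertex graph with a Hamiltonian path has a family of $(1+o(1))n$ paths such that, for any two distinct edges $e$ and $f$, some path in the family contains $e$ and misses $f$. The bound is asymptotically tight, and it requires no assumption on the density or the degrees. It extends to graphs whose vertices can be covered by a bounded number of disjoint paths, and to graphs with $O(n)$ edges whose vertices can be covered by $o(n)$ disjoint paths. For all these graphs, this answers a question of Fernandes, Mota and Sanhueza-Matamala.
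\end{abstract}

\maketitle

\section{Introduction}

\subsection{Separating path systems}

A family of paths in a graph $G$ is \emph{strongly separating} if for every ordered pair $(e,f)$ of distinct edges it has a member that contains $e$ and not $f$. The least size of such a family is denoted by $\ssp(G)$. In the \emph{weak} version of the problem, one only asks for a path that contains exactly one of the two edges.

Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN} conjectured that $O(n)$ paths suffice to separate an $n$-vertex graph weakly, and Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP} conjectured the same for strong separation. After Letzter~\cite{Letzter} obtained the bound $O(n\log^* n)$, Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved both conjectures by showing that $\ssp(G)\le 19n$. The constant has since been lowered to $10$ by Liu, Xu and Yang~\cite{LXY}, and to $7.75$ by Cranston, Noyman and Yu~\cite{CNY}.

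The main problem left is to find the right constant. Fernandes, Mota and Sanhueza-Matamala~\cite{FMS} proved that $\ssp(K_n)=(1+o(1))n$, and asked whether
\begin{equation}\label{eq:goal}
\ssp(G)\le(1+o(1))n
\end{equation}
holds for all $n$-vertex graphs. The weak version had been suggested in~\cite{FKKLN}. Some hypothesis is needed, since disjoint copies of $K_4$ require $5n/4$ paths (see~\cite{LXY}), but no connected counterexample is known. The bound~\eqref{eq:goal} has been established for dense regular graphs that are robustly connected~\cite{FMS}, and for $2$-degenerate graphs and complete bipartite graphs~\cite{FHKMP}. For cliques, Kontogeorgiou and Stein~\cite{KS} sharpened it to $n+9$.

\subsection{Separating Hamiltonian graphs}

Graphs with a Hamiltonian path have a special place in this problem. The proofs in~\cite{BBDNS,CNY,LXY} all use P\'osa rotations to reduce to such graphs, and for them the argument of~\cite{LXY} gives the bound $4n$. Our main result determines the optimal constant for this class. Write $\pc(G)$ for the least number of vertex-disjoint paths that cover $V(G)$.

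\begin{theorem}\label{thm:main}
Every $n$-vertex graph $G$ with a Hamiltonian path satisfies
\[ \ssp(G)\le(1+o(1))n. \]
More generally, for all $k\ge1$ and $\eps>0$ there is $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\pc(G)\le k$ satisfies $\ssp(G)\le(1+\eps)n$.
\end{theorem}

The constant $1$ is attained by cycles, by cliques, and by every Hamiltonian graph with a vertex of degree $n-1$. Thus the theorem is tight at every edge density.

\subsection{Separating sparse graphs}

When $G$ has few edges, we can allow many more paths in the cover.

\begin{theorem}\label{thm:sparse}
For every $\eps>0$ there is $c>0$ such that the following holds. If $G$ has $n$ vertices and average degree $d$, and $\pc(G)\le cn/(d+1)^5$, then $\ssp(G)\le(1+\eps)n$.
\end{theorem}

In particular, \eqref{eq:goal} holds when $e(G)=O(n)$ and $\pc(G)=o(n)$. Disjoint copies of $K_4$ show that $o(n)$ cannot be replaced here by $O(n)$. We do not settle~\eqref{eq:goal} for all connected graphs, and we return to this in Section~\ref{sec:conclusion}.

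\subsection{Outline of the proof}

Suppose that $G$ has a Hamiltonian cycle $C$, and call the other edges \emph{chords}. There are three different reasons why $G$ may need about $n$ paths: the cycle $C$ itself, a vertex of degree close to $n$, and a subgraph close to $K_n$. We cannot pay for these separately, so the same $n$ paths must deal with all three.

We split the chords into a bounded number of well-connected dense graphs, the edges at a few vertices of high degree (\emph{hubs}), and a graph $F$ of maximum degree $o(n)$. We then keep one path ending at each vertex, and let these paths grow in three phases.

In the first phase, the paths are zigzags in a convex drawing of $F\cup C$. They cover each edge of $F$ twice, and we arrange for each edge of $C$ to be used only once. This separates the edges of $F$ from those of $C$. In the second phase we treat the hubs one at a time. The paths that end in the neighbourhood of a hub pass through it and exchange their ends cyclically. Dirac's theorem provides a cyclic order for which this separates all edges at the hub. In the third phase, the paths run through the dense graphs. As in~\cite{FMS}, almost every edge there receives a pair of paths of its own by means of hypergraph matchings. Since our graphs are irregular, we weight short paths according to the simple random walk.

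It remains to separate the edges of $F$ from each other. At this point edges of $C$ can be used freely, and we show that $o(n)$ further paths are enough.

\subsection{Organization of the paper}

Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:prelim} collects our tools. The dense part is treated in Section~\ref{sec:dense}, the three phases are carried out in Section~\ref{sec:growing}, and the graph $F$ is handled in Section~\ref{sec:chords}. We prove the two theorems in Section~\ref{sec:proofs}, and close with corollaries and open questions in Sections~\ref{sec:cor} and~\ref{sec:conclusion}.

\section{Lower bounds}\label{sec:lower}

The following standard counts show that both theorems are asymptotically tight.

\begin{proposition}
We have $\ssp(C_n)\ge n$, and $\ssp(G)\ge\Delta(G)$ whenever $\Delta(G)\ge2$.
\end{proposition}

\begin{proof}
To separate the two edges at a vertex of $C_n$, two paths must end at that vertex. Hence there are at least $2n$ ends in total.

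Now consider the edges at a vertex of degree $\Delta\ge2$. Say that $a$ of them lie on exactly one path of a strongly separating family. These $a$ paths contain no other edge at the vertex. Each of the remaining $\Delta-a$ edges lies on at least two paths, and a path contains at most two of them. So there are at least $\Delta-a$ further paths.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

A path may consist of a single vertex, and families of paths may have repeated members. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$.

\subsection{Isolating edges}

A family of paths \emph{isolates} an edge $e$ if some member contains $e$, and no other edge belongs to all members that contain $e$. A family that isolates every edge is strongly separating. An isolated edge stays isolated when we add paths, and also when we delete some other edge from all paths, splitting them in two.

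\begin{theorem}[Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS}]\label{thm:19}
In every graph on $s$ vertices there are at most $19s$ paths that isolate all edges.
\end{theorem}

We shall use the next observation several times.

\begin{lemma}\label{lem:colour}
Every graph with $N$ vertices and maximum degree at most $D$ has a family of $O(D+\sqrt N)$ independent sets, each of size at most $\lceil\sqrt N\rceil$, such that every vertex is the only common element of two of these sets.
\end{lemma}

\begin{proof}
Colour the graph greedily with $D+1$ colours, and split the colour classes into at most $D+1+\sqrt N$ sets of size at most $\lceil\sqrt N\rceil$. Turn these sets into cliques, which raises the maximum degree by at most $\sqrt N$. Then colour and split again. The sets from the two rounds form the required family.
\end{proof}

\subsection{Hypergraph matchings}

For a function $\omega$ on the edges of a hypergraph and a set $M$ of edges, let $\omega(M)=\sum_{e\in M}\omega(e)$.

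\begin{theorem}[Ehard, Glock and Joos~{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $k\ge2$ and $\xi=\delta/(50k^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $k$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\xi^2})$ edges. Let $\Omega$ be a set of at most $\exp(\Delta^{\xi^2})$ non-negative functions on $E(\cH)$, each satisfying $\omega(E(\cH))\ge\Delta^{1+\delta}\max_e\omega(e)$. Then $\cH$ has a matching $M$ with $\omega(M)=(1\pm\Delta^{-\xi})\,\omega(E(\cH))/\Delta$ for all $\omega\in\Omega$.
\end{theorem}

We need a fractional form. Given edge weights $x$, the \emph{load} of a set of vertices is the total weight of the edges containing it. We write $x\cdot\omega=\sum_e x(e)\omega(e)$.

\begin{corollary}\label{cor:frac}
Fix integers $k,K\ge2$ and let $n\to\infty$. Let $\cH$ be a $k$-uniform hypergraph with at most $n^K$ edges, repetitions allowed, and with weights $x\colon E(\cH)\to[0,1]$. Suppose that each vertex has load at most $1+o(1)$ and each pair has load at most $K/n$. Let $\Omega$ be a set of at most $n^K$ functions $\omega\colon E(\cH)\to[0,K]$ with $x\cdot\omega\ge n/K$. Then $\cH$ has a matching $M$ with $\omega(M)=(1+o(1))\,x\cdot\omega$ for all $\omega\in\Omega$.
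\end{corollary}

\begin{proof}
Replace each edge $e$ by $\lfloor n^Kx(e)\rfloor$ copies, and add a new vertex to each copy. Degrees are now at most $\Delta=(1+o(1))n^K$, and codegrees are at most $Kn^{K-1}$. The sum of $\omega$ over all copies is $n^K(x\cdot\omega)-O(n^K)$. Apply Theorem~\ref{thm:EGJ} with $\delta=1/(2K)$.
\end{proof}

\subsection{Probabilistic tools}

By Chernoff's inequality, a binomial variable with mean $m$ deviates from $m$ by at least $m/2$ with probability at most $2e^{-m/12}$. By McDiarmid's inequality~\cite{McD}, a function of $m$ independent variables, each of which can change its value by at most $c$, deviates from its mean by at least $a$ with probability at most $2\exp(-2a^2/(mc^2))$.

\subsection{Robust graphs}

Throughout, $n$ is the order of the ambient graph. We call a graph $H$ \emph{$\beta$-robust} if $\beta n\le|V(H)|\le n$ and $e(S,S')\ge\beta|S||S'|$ for every partition $V(H)=S\cup S'$. These are the cut-dense graphs of~\cite{CFS}, with a lower bound on the order. For large $n$ they have minimum degree at least $\beta^2n/2$.

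\begin{lemma}\label{lem:robust}
Let $1/n\ll\delta,1/\ell_0\ll\beta$, and let $H$ be $\beta$-robust.
\begin{enumerate}
\item For any distinct $u,v\in V(H)$ there is $1\le\ell\le\ell_0$ such that at least $\delta n^\ell$ paths with $\ell$ inner vertices join $u$ to $v$.
\item If $1/n\ll\mu<1$, then $H$ has a spanning $(\beta\mu/2)$-robust subgraph $H_0$ with $d_{H_0}(v)\le2\mu\, d_H(v)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $c=\beta^2/2$ and $\theta=\beta c^2/4$. Let $S_1=N(u)$, and obtain $S_{j+1}$ from $S_j$ by adding all vertices with at least $\theta n$ neighbours in $S_j$. While $S_j$ misses at least $cn/2$ vertices, at least $2\theta n^2$ edges leave it, so $|S_{j+1}|\ge|S_j|+\theta n$. Hence for some $j\le1+1/\theta$ the set $S_j$ misses fewer than $cn/2$ vertices, and so contains at least $\theta n$ neighbours of $v$. By induction and the pigeonhole principle, each vertex of $S_j$ is reached from $u$ by $\Omega(n^\ell)$ walks with $\ell$ inner vertices, for some $0\le\ell<j$. The same is then true of $v$ for some $1\le\ell\le j$. Only $O(n^{\ell-1})$ of these walks repeat a vertex.

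For (ii), keep each edge independently with probability $\mu$. There are at most $n^j$ cuts whose smaller side has size $j$, and each has $\Omega(jn)$ edges. Chernoff's inequality and a union bound finish the proof.
\end{proof}

\section{Separating the dense part}\label{sec:dense}

The next lemma separates a robust graph with arbitrary degrees. The paths may have prescribed ends and a few forbidden vertices, which will let us attach them to paths built earlier.

\begin{lemma}\label{lem:dense}
Let $1/n\ll\lambda\ll\beta,\eps$. Let $H$ be $\beta$-robust, and let $t\le n$ be an integer with $\Delta(H)\le t$ and $2e(H)\le t^2$. For $i\in[t]$, let $B_i\subseteq V(H)$ have size at most $\lambda n$, and let $a_i,b_i\in B_i$ be distinct. Suppose that every vertex lies in at most $\lambda n$ of the sets $B_i$. Let $\Gamma$ be a graph on $[t]$ with $\Delta(\Gamma)\le\lambda n$. Then $H$ contains paths $P_1,\dots,P_t$ and at most $\eps n$ further paths such that
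\begin{enumerate}
\item $P_i$ joins $a_i$ to $b_i$ and has no inner vertex in $B_i$;
\item $P_i$ and $P_j$ are edge-disjoint whenever $ij\in E(\Gamma)$; and
\item every edge of $H$ lies on at least two paths, and is isolated by the whole family.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\eps<1$. Choose $\lambda\ll1/L\ll\mu\ll\beta,\eps$, and put $\tau=t+\lceil\eps n/2\rceil$ and $p=1/2-\eps/16$. Then $\tau\le2n$ and $2p\tau\ge(1+\eps/4)t$. The elements of $[\tau]$ are called \emph{labels}. For $i>t$, choose distinct $a_i,b_i$, spread evenly over $V(H)$, and let $B_i=\{a_i,b_i\}$. Now each vertex lies in at most $2\lambda n$ sets $B_i$. In Steps 1--4, implicit constants may depend on $\beta,\eps,\mu,L$ but not on $\lambda$.

\step{Step 1: Random choices.}
Take $H_0$ from Lemma~\ref{lem:robust}(ii), and let $H'=H-E(H_0)$. Write $d(v)$ for the degree in $H'$, so that $\beta^2n/4\le d(v)\le t$. For a walk $W=v_0\dots v_L$ in $H'$, let
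\[ w(W)=\prod_{j=1}^{L-1}\frac1{d(v_j)}. \]
For every $j\in[L]$ and every ordered edge $(u,v)$, the sum of $w(W)$ over the walks with $(v_{j-1},v_j)=(u,v)$ is exactly $1$.

For each label $i$ and each vertex independently, put the vertex into $X_i^0$, $X_i^1$ or $X_i^2$, with probabilities $1-2p$, $p$ and $p$. With high probability the following hold for all labels $i\ne i'$ and all $k\in\{1,2\}$.
\begin{enumerate}[(a)]
\item For $j\in[L]$ and every ordered edge $(u,v)$ of $H'[X_i^k]$, the sum of $w(W)$ over the walks in $X_i^k$ with $(v_{j-1},v_j)=(u,v)$ is $p^{L-1}+o(1)$.
\item Each edge of $H'$ lies inside $(p^2+o(1))\tau$ of the sets $X_1^k,\dots,X_\tau^k$.
\item Each vertex $v$ has $(p+o(1))d(v)$ neighbours in $X_i^k$ in the graph $H'$.
\item There are $(p^4+o(1))e(H')$ edges of $H'$ inside $X_i^1\cap X_{i'}^2$.
\item Any two vertices are joined, for some $1\le\ell\le\ell_0$, by at least $\delta_0n^\ell$ paths of $H_0$ with $\ell$ inner vertices, all in $X_i^0$. Here $\delta_0$ and $\ell_0$ depend only on $\beta,\eps,\mu$.
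\end{enumerate}
All of these follow from McDiarmid's inequality. In (a), the walks that repeat a vertex contribute $O(1/n)$, and each vertex other than $u,v$ affects the sum by $O(1/n)$. For (e) we use Lemma~\ref{lem:robust}(i).

\step{Step 2: Weighting the walks.}
A \emph{candidate} for round $k\in\{1,2\}$ is a pair $(i,W)$, where $i$ is a label and $W$ is a walk of length $L$ in $H'[X_i^k]$. Give it the weight
\[ x(i,W)=\frac{w(W)}{2L\tau p^{L+1}}=O(n^{-L}). \]
Count visits with multiplicity. By (a), for each edge $e$ of $H'[X_i^k]$,
\begin{equation}\label{eq:edgeload}
\text{the candidates with label $i$ through $e$ have total weight }\frac{1+o(1)}{\tau p^2}.
\end{equation}
By (b), all candidates through $e$ therefore have total weight $1+o(1)$. In the same way, the candidates with an end at $v$ have total weight $(1+o(1))d(v)/L$. Finally, by (a) and (c), the candidates with label $i$ through a vertex $v\in X_i^k$ have total weight
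\begin{equation}\label{eq:slotload}
(1+o(1))\frac{(L+1)d(v)}{2Lp\tau}\le1.
\end{equation}

\step{Step 3: Assigning the first labels.}
A candidate $(i,W)$ for round $1$ is \emph{valid} if $W$ is a path that avoids $B_i$. The number of invalid candidates through a given vertex, or with a given label, is $O(\lambda n^{L+1})$. So their total weight is $O(\lambda n)$.

Define a hypergraph with one hyperedge for each valid $(i,W)$, consisting of the $L$ edges of $W$ and the $L+1$ pairs $(i,v)$ with $v\in V(W)$. By Step~2, its vertices have load at most $1+o(1)$. A candidate is determined by $L+2$ coordinates, namely a label and $L+1$ vertices, and two vertices of the hypergraph fix at least three of them. Hence pairs have load $O(1/n)$.

We apply Corollary~\ref{cor:frac} with the following functions of $(i,W)$.
\begin{itemize}
\item For each vertex $v$, the number of edges of $W$ at $v$.
\item For each vertex $v$, the indicator that $v$ is an end of $W$.
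\item For labels $j\ne j'$, the number of edges of $W$ inside $X_{j'}^2$ if $i=j$, and $0$ otherwise.
\end{itemize}
By Step~2 and (d), the values of $x\cdot\omega$ are $d(v)$, $d(v)/L$ and $p^2e(H')/\tau$ respectively, up to a factor $1+o(1)$ and a loss of $O(\lambda n)$. In particular, they are $\Omega(n)$.

For each $(i,W)$ in the resulting matching, we call $W$ a \emph{segment} of label $i$, and give its edges the \emph{first label} $\phi(e)=i$. Segments of the same label are vertex-disjoint. Only $O(\lambda n)$ edges of $H'$ at each vertex have no first label. Moreover,
\begin{equation}\label{eq:pairs}
\text{at most }(1+o(1))\,p^2e(H')/\tau\text{ edges inside $X_{j'}^2$ have first label $j$.}
\end{equation}

\step{Step 4: Assigning the second labels.}
A candidate $(i,W)$ for round $2$ is \emph{valid} if $W$ is a path that avoids $B_i$, its edges all have first labels, these labels are distinct, and none is adjacent to $i$ in $\Gamma$. None of them equals $i$, since $X_i^1\cap X_i^2=\emptyset$. For fixed $i$, the edges whose first label is missing or adjacent to $i$ form a graph of maximum degree $O(\lambda n)$. Also, the edges with a given first label form a union of disjoint paths. It follows that the invalid candidates through a given vertex again have total weight $O(\lambda n)$.

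The hyperedge of a valid $(i,W)$ now consists of the edges of $W$, the pairs $(i,v)$ with $v\in V(W)$, and the $L$ unordered pairs $\{i,\phi(e)\}$ with $e\in E(W)$. A hyperedge containing $\{i,j\}$ has label $i$ and uses an edge with first label $j$, or the other way round. By~\eqref{eq:edgeload} and~\eqref{eq:pairs}, the load of $\{i,j\}$ is therefore at most $(1+o(1))\,2e(H')/\tau^2\le1+o(1)$.

Any two vertices of the hypergraph still lie in $O(n^{L-1})$ hyperedges. Indeed, a pair $\{i,j\}$ leaves two choices for the label, which settles the case of $\{i,j\}$ and an edge. In the other new cases, $W$ must contain a given vertex and an edge with a given first label, or edges with two given first labels. Each first label appears on fewer than $n$ edges, and on at most two at any vertex. So in both cases there are $O(n^{L-1})$ choices for $W$.

Apply Corollary~\ref{cor:frac} with the first two types of functions from Step~3. This gives further segments, and a \emph{second label} on their edges. Taking both rounds together, we have the following.
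\begin{itemize}
\item The segments of label $i$ are vertex-disjoint and avoid $X_i^0\cup B_i$. There are at most $n/L$ of them.
\item Each vertex is an end of at most $3n/L$ segments.
\item All but at most $\mu n$ edges of $H'$ at each vertex have two labels.
\item No two edges have the same unordered pair of labels, and no such pair is an edge of $\Gamma$.
\end{itemize}

\step{Step 5: Joining the segments.}
For each label $i$, we join $a_i$, the segments of label $i$ in any order, and $b_i$ into a path $P_i$. The connections are paths given by (e). We choose them one at a time, never using an edge of $H_0$ twice. There are at most $\tau(n/L+1)\le3n^2/L$ connections to make.

Call a vertex \emph{full} once it is an inner vertex of at least $n/\sqrt L$ connections. As inner vertices of a new connection for label $i$, we forbid the full vertices, the set $B_i$, and the inner vertices of earlier connections for label $i$. These are at most $5\ell_0n/\sqrt L$ vertices. The edges already used form a graph of maximum degree at most
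\[ 2\lceil n/\sqrt L\rceil+3n/L+2\lambda n\le3n/\sqrt L. \]
So at most $11\ell_0^2n^\ell/\sqrt L<\delta_0n^\ell$ of the paths in (e) are excluded, and a connection is always available.

Now (i) and (ii) hold. Moreover, an edge with two labels $i,j$ is the only common edge of $P_i$ and $P_j$.

\step{Step 6: The leftover edges.}
The edges of $H$ that do not have two labels form a graph $J$ with $\Delta(J)\le3\mu n$. We finish in the manner of~\cite[Section 6]{FMS}. Lemma~\ref{lem:colour}, applied to the line graph of $J$, gives at most $c\sqrt\mu\,n$ matchings for an absolute constant $c$. Each has size at most $2\sqrt\mu\,n$, and each edge of $J$ is the only common edge of two of them.

Since $\mu\ll\beta$, Lemma~\ref{lem:robust}(i) for $H$ lets us greedily join the edges of each matching into a path, and then do so again with new inner vertices. The common edges of these two paths are exactly those of the matching. We obtain at most $\eps n/4$ paths that isolate all edges of $J$. Together with the paths $P_i$ for $i>t$, they are the further paths in the statement.
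\end{proof}

Next we find the dense part of an arbitrary graph. We need the number of edges outside it to be very small compared with its robustness. The argument is in the spirit of the strong regularity lemma of~\cite{AFKS}.

\begin{lemma}\label{lem:decomp}
For every $\eps>0$ and every function $g\colon(0,1)\to(0,1)$ there are a finite set $\mathcal B\subseteq(0,1)$ and $n_0$ such that the following holds. For every graph $G$ on $n\ge n_0$ vertices there is $\beta\in\mathcal B$ such that $E(G)$ can be partitioned into
\begin{enumerate}
\item vertex-disjoint $\beta$-robust graphs $H_1,\dots,H_m$ (possibly $m=0$);
\item a graph $R_0$ with at most $g(\beta)n^2$ edges; and
\item a set $E_0$ whose edges are all isolated by a family of at most $\eps n$ paths in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\ll\eps$. Set $\beta_1=\eta$ and $\beta_{i+1}=\min\{\beta_i,g(\eta\beta_i/8)\}$. Let $M=\lceil2/\eta\rceil$, and choose integers $1=i_1<\dots<i_{M+1}=N$ with
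\[ i_{j+1}-i_j\ge(2/\eta)\log_{1+\eta}(1/\beta_{i_j})\qquad\text{for all $j\in[M]$}. \]

We define partitions of $V(G)$, starting from $\Pi_{N+1}=\{V(G)\}$. For $i=N,\dots,1$, obtain $\Pi_i$ from $\Pi_{i+1}$ by splitting a part into sets $S,S'$ with $e(S,S')<\beta_i|S||S'|$ for as long as possible. At most $\beta_in^2/2$ edges join different parts of $\Pi_i$. Each part of $\Pi_i$ with at least $\beta_in$ vertices induces a $\beta_i$-robust graph.

Let $s_i(v)$ be the size of the part of $\Pi_i$ containing $v$, which is non-decreasing in $i$. Say that $v$ is \emph{large at $i$} if $s_i(v)\ge\beta_in$. In that case it is large at all later indices. Say that $v$ is \emph{bad at $i$} if it is large at $i+1$, and either it is not large at $i$ or $s_{i+1}(v)>(1+\eta)s_i(v)$.

For some $j\in[M]$, at most $n/M\le\eta n/2$ vertices are large at $i_{j+1}$ but not at $i_j$. Every other vertex is bad for at most $\log_{1+\eta}(1/\beta_{i_j})$ indices in $[i_j,i_{j+1})$, which is at most an $\eta/2$ fraction of them. So there is $i<N$ at which at most $\eta n$ vertices are bad. Fix this $i$ and put $\beta=\eta\beta_i/8$.

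Let $R_0$ consist of the edges between different parts of $\Pi_{i+1}$, and of the edges inside parts of size less than $\beta_{i+1}n$. Then $e(R_0)\le\beta_{i+1}n^2\le g(\beta)n^2$. Now let $P$ be any other part of $\Pi_{i+1}$. If all its vertices are bad, we put its edges into $E_0$. By Theorem~\ref{thm:19}, such parts cost at most $19\eta n$ paths in total.

Otherwise $P$ contains a part $Q$ of $\Pi_i$ with $|Q|\ge\beta_in$ and $|P|\le(1+\eta)|Q|$. Let $Q'$ consist of $Q$ and all vertices of $P$ with at least $\eta|P|$ neighbours in $Q$. We claim that $G[Q']$ is $\beta$-robust. Take a partition $Q'=S\cup S'$ with $a:=|S\cap Q|\le|Q|/2$. At least $\beta_ia|P|/4$ edges of $G[Q]$ cross it, which is enough if $a\ge\eta|P|/2$. If $a<\eta|P|/2$, then in addition each vertex of $S\setminus Q$ has at least $\eta|P|/2$ neighbours in $S'$. In both cases $e(S,S')\ge\beta|S||P|$. We take $G[Q']$ as one of the graphs $H_j$.

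The other edges of $G[P]$ go into $E_0$. They form a graph of maximum degree at most $2\eta|P|$. Add to it the subgraph of $G[P]$ given by Lemma~\ref{lem:robust}(ii) with $\mu=\eta$. The result is $(\eta\beta_{i+1}/2)$-robust and has maximum degree at most $4\eta|P|$. Apply Lemma~\ref{lem:dense} to it with $t=\lceil2\sqrt\eta|P|\rceil$, with $\eta\beta_{i+1}$ in place of $\eps$, with evenly spread ends, and with $\Gamma$ empty. This isolates its edges with at most $4\sqrt\eta|P|$ paths. Altogether, $E_0$ costs at most $(19\eta+4\sqrt\eta)n\le\eps n$ paths.
\end{proof}

\section{Growing the main paths}\label{sec:growing}

From now on, $C$ is the cycle on $\Z_n$ with edges $f_v=\{v,v+1\}$. Li~\cite{Li} proved that every $n$-vertex graph has a double cover by $n$ paths. We need a version with control on the ends, and obtain it from the zigzags that Perles introduced for convex geometric graphs (see~\cite{FJKMV}).

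\begin{lemma}\label{lem:zigzag}
Let $n\ge3$, and let $F$ be a graph on $\Z_n$ with no edge of $C$. Then $F$ contains paths $Z_v$, for $v\in\Z_n$, such that
\begin{enumerate}
\item every edge of $F$ lies on exactly two of them; and
\item $Z_v$ contains exactly one of $v$ and $v+1$, and this vertex is an end of $Z_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{flag} is a triple $(a,b,\sigma)$, where $ab$ is an edge of $F\cup C$ and $\sigma\in\{1,-1\}$. Its \emph{range} is the list $a+\sigma,a+2\sigma,\dots,b-\sigma$, which is empty if $b=a+\sigma$. A non-empty range contains the neighbour $b-\sigma$ of $b$. In that case, let $c$ be the first neighbour of $b$ in the range, and call $(b,c,-\sigma)$ the \emph{successor} of the flag. The new range is contained in the old one and omits $c$. Hence every sequence of successors traces a path.

Call $(b,a,\sigma)$ the \emph{reverse} of $(a,b,\sigma)$. In the situation above, the first neighbour of $b$ in the range of $(c,b,-\sigma)$ is $a$. So the successor of $(c,b,-\sigma)$ is $(b,a,\sigma)$, that is, reversal interchanges successors and predecessors. In particular, no flag has two predecessors. The flags thus split into maximal sequences, which reversal groups into pairs. No sequence is its own reverse, because it traces a path. Keep one sequence from each pair, and call the path it traces a \emph{zigzag}. Every edge has four flags, and so lies on exactly two zigzags.

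A flag on an edge of $F$ has both a successor and a predecessor, while a flag on an edge of $C$ has exactly one of these. Hence the first and last edges of a zigzag are distinct edges of $C$, and its other edges are in $F$. The incidence graph between zigzags and edges of $C$ is therefore $2$-regular and bipartite, so it has a perfect matching. Obtain $Z_v$ from the zigzag matched with $f_v$ by deleting both of its end vertices.
\end{proof}

We now construct all but $o(n)$ of the paths in our separating families.

\begin{lemma}\label{lem:growing}
Let $1/n\ll\lambda\ll\beta,\eps$, let $0<\eta<1$, and let $r$ be an integer with $1/\eta\le r\le\lambda n$. Let $A\subseteq\Z_n$ with $|A|\le\eta n$. Let $G^*$ be a graph on $\Z_n$ that is the edge-disjoint union of $C$, a graph $R$, and $m\ge0$ vertex-disjoint $\beta$-robust graphs $H_1,\dots,H_m$ that avoid $A$. Suppose that $e(R)\le\eta rn$, and that $d_R(v)\le r$ for all $v\notin A$. Then there are $F\subseteq R$ with $\Delta(F)\le50r$ and a family $\cP$ of at most $(1+30\eta+\eps)n$ paths in $G^*$ such that
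\begin{enumerate}
\item $\cP$ isolates every edge of $G^*$ outside $F$;
\item for all $e\in E(F)$ and $f\in E(C)$, some path in $\cP$ contains $e$ and not $f$; and
\item every edge of $C$ lies on exactly two paths in $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\Z_n\setminus A$. We isolate the edges of $R[A]$ with at most $19\eta n$ paths of their own, by Theorem~\ref{thm:19}. A \emph{hub} is a vertex of $A$ with at least $50r$ neighbours in $X$ in the graph $R$. Let $F$ consist of the edges of $R$ that neither lie inside $A$ nor meet a hub. Then $\Delta(F)\le50r$.

Partition $\Z_n$ into at most $2\eta n$ intervals of size at most $r$, and let $I(v)$ be the interval containing $v$. For each interval $I$, we put the path with edges $\{f_v:v\in I\}$ into $\cP$.

We shall maintain one \emph{active} path $T_x$ ending at $x$ for each $x\in X$, together with a collection of \emph{finished} paths. We call the paths of both kinds \emph{main paths}.

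\step{Step 1: Starting the paths.}
Take the paths $Z_v$ given by Lemma~\ref{lem:zigzag} for $F$, and note that each $Z_v+f_v$ is a path. We distinguish three cases.
\begin{itemize}
\item If $v\in A$, or $v+1\in A$, or $Z_v$ has more than $r$ vertices, then $Z_v+f_v$ is finished. If $v\in X$, we let $T_v$ be the one-vertex path $v$.
\item Otherwise, if $Z_v$ contains $v+1$, we let $T_v=Z_v+f_v$.
\item Otherwise we let $T_v=Z_v$, and call the vertex $v$ \emph{open}.
\end{itemize}
The first case occurs at most $2|A|+2e(F)/r\le4\eta n$ times. No active path contains a hub, since hubs are isolated in $F$. The edges of $C$ not yet on a main path are the edges $f_y$ with $y$ open. We shall add them at the very end, and for this we maintain the following property.
\begin{equation}\label{eq:open}
\text{If $y$ is open, then $T_y$ contains neither $y+1$ nor any edge $f_v$ with $v\in I(y)$.}
\end{equation}

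\step{Step 2: Passing through the hubs.}
During this step, active paths have at most $2r$ vertices and at most one edge of $C$. Each edge of $R$ lies on at most two main paths, and each edge of $C$ on at most one. The \emph{zone} of an active path $T$ is $V(T)\cup I(v)$ if $T$ contains $f_v$, and is $V(T)$ if $T$ has no edge of $C$. A zone has at most $3r$ vertices. A vertex of $X$ lies on at most $2r+3$ active paths, and hence in at most $6r$ zones.

Say that $T_x$ \emph{may move to} $y\in X$ if its zone does not contain $y$ and, in case $y$ is open, does not contain $y+1$. Call $x,y\in X$ \emph{compatible} if $T_x$ may move to $y$, $T_y$ may move to $x$, and the two paths have no common edge. Recall that $x+1\in X$ whenever $x$ is open. So a given $x$ is incompatible with at most $6r+12r+2r=20r$ vertices. By Dirac's theorem~\cite{Dirac},
\begin{equation}\label{eq:dirac}
\begin{gathered}
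\text{every set of at least $50r$ vertices of $X$ has a cyclic order}\\
\text{in which consecutive vertices are compatible.}
\end{gathered}
\end{equation}

We treat the hubs one at a time. For a hub $u$, list its neighbours in $X$ in such a cyclic order $x_1,\dots,x_s$. For all $j$ simultaneously, extend $T_{x_j}$ by the edges $x_ju$ and $ux_{j+1}$, and make the result the new active path at $x_{j+1}$. It is a path, and~\eqref{eq:open} is preserved. The edge $ux_j$ is the only common edge of the paths that came from $x_{j-1}$ and $x_j$. This remains true afterwards, since two paths with a common edge never receive a second one.

If an active path now has more than $2r$ vertices, we declare it finished and replace it by a one-vertex path. Such a path has at least $r$ edges of $R$, so this happens at most $2e(R)/r\le2\eta n$ times in total.

\step{Step 3: Passing through the dense graphs.}
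Let $H$ be one of $H_1,\dots,H_m$. Use~\eqref{eq:dirac} to order $V(H)$ cyclically, and let $\pi(x)$ be the vertex that follows $x$. Apply Lemma~\ref{lem:dense} with $7\lambda$ and $\eps\beta$ in place of $\lambda$ and $\eps$, with $t=|V(H)|$, and with the vertices of $H$ as indices. We take
\[ a_x=x,\qquad b_x=\pi(x),\qquad B_x=\bigl(V(T_x)\cup\{\pi(x),\pi(x)+1\}\bigr)\cap V(H), \]
and join $x$ to $y$ in $\Gamma$ if $T_x$ and $T_y$ have a common edge. Make $T_x+P_x$ the new active path at $\pi(x)$, and put the further paths from the lemma into $\cP$. As $m\le1/\beta$, there are at most $\eps n$ of these altogether.

Property~\eqref{eq:open} still holds. By the choice of $\Gamma$, two active paths that share an edge of $H$ share no edge outside $H$. Thus the edges at hubs remain isolated. Each edge of $H$ is also isolated, since it lies on at least two paths and was isolated within $H$.

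\step{Step 4: Finishing the paths.}
Extend $T_y$ by $f_y$ for every open $y$, and put all main paths into $\cP$. By~\eqref{eq:open} they are still paths, and none contains two edges $f_v,f_y$ with $I(v)=I(y)$. Every edge of $C$ now lies on exactly one main path, so no two main paths have gained a common edge.

The edge $f_v$ is the only common edge of its main path and the path for $I(v)$. This completes the proof of (i) and (iii). An edge of $F$ lies on two main paths, and at most one of them contains a given edge of $C$. This gives (ii). Finally,
\[ |\cP|\le n+(19+2+4+2)\eta n+\eps n. \qedhere \]
\end{proof}

\section{Separating the remaining chords}\label{sec:chords}

A family of paths \emph{distinguishes} a graph $F$ if every $e\in E(F)$ lies on some member, and no other edge of $F$ lies on all members that contain $e$. In this section we refer to the edges of $F$ as chords. The use of monotone matchings and of two linear forms in the first part of the next proof comes from~\cite{BBDNS} (see also~\cite{LXY}).

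\begin{lemma}\label{lem:chords}
Let $1/n\ll\gamma<1$. Let $S$ be the path $1,2,\dots,n$, and let $F$ be a graph on $[n]$ with no edge of $S$ and with $\Delta(F)\le\gamma n$. Then $F$ is distinguished by $O(\gamma^{1/4}n)$ paths in $S\cup F$, where the implicit constant is absolute.
\end{lemma}

\begin{proof}
A \emph{$j$-block} is a non-empty set of the form $(a2^j,(a+1)2^j]\cap[n]$ with $a\in\Z$. Choose integers $j_0\le j_1$ with $\gamma^{-1/2}\le2^{j_0}<2\gamma^{-1/2}$ and $\gamma^{1/4}n/2<2^{j_1}\le\gamma^{1/4}n$. The $j_1$-blocks are called \emph{sections}, and there are $q=O(\gamma^{-1/4})$ of them. A chord is \emph{short} if it lies inside a section, and \emph{long} otherwise.

\step{Short chords.}
Fix $1\le j\le j_1$, and consider the chords $ab$, with $a<b$, that join the two halves of a $j$-block. Group the chords of each block by the value of $b-a$. Split every non-empty group of even size into two groups of odd size. Each group is a matching $a_1b_1,\dots,a_sb_s$ with $s$ odd and $a_1<\dots<a_s<b_1<\dots<b_s$. It lies on a path inside the block from its first vertex to its last: follow $S$ to $a_1$, cross to $b_1$, follow $S$ to $b_2$, cross to $a_2$, and so on. Hence any set of groups from distinct blocks is the set of chords of a single path.

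There are $O(2^j)$ groups in each block and $O(n)$ in total. Apply Lemma~\ref{lem:colour} to the graph in which two groups are adjacent if they belong to the same block. We get $O(2^j+\sqrt n)$ paths such that each group is the set of common chords of two of them.

Repeat this with $b-2a$ in place of $b-a$. The two values together determine the chord, so the chords under consideration are distinguished. Summing over $j$, the short chords cost $O(2^{j_1}+\sqrt n\log n)=O(\gamma^{1/4}n)$ paths.

\step{Long chords.}
A \emph{$j$-cell} is a pair of $j$-blocks in different sections. For $j=j_0,\dots,j_1$ in turn, we remove triples of chords from each $j$-cell until at most two chords remain in it. At most $q^2$ long chords survive all stages, and we take each of them as a path.

At the start of stage $j_0$, each $j_0$-block meets at most $2^{j_0}\gamma n=O(n/2^{j_0})$ chords. At the start of a later stage $j$, each $j$-cell has at most eight chords. So at every stage $j$, each $j$-block meets $O(n/2^j)$ remaining long chords, and there are $O((n/2^j)^2)$ of these in total.

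Fix a stage $j$. Write each of its triples as $e_1,e_2,e_3$, and form three collections of pairs: those of the form $\{e_1,e_2\}$, those of the form $\{e_2,e_3\}$, and those of the form $\{e_1,e_3\}$. The pairs within one collection are disjoint. Two chords in a cell have distinct ends $a,a'$ in at least one of its blocks, say $I$. Together with a possibly trivial subpath of the other block, they form a \emph{detour} from $a$ to $a'$. Assign the pair to the section containing $I$.

Consider the pairs of one collection that are assigned to one section. Any set of them whose cells have no block in common is the set of chords of a single path: walk along the section and take all their detours. By Lemma~\ref{lem:colour}, there are $O(n/2^j)$ paths such that each of these pairs is the set of common chords of two of them. Every chord removed at stage $j$ is the intersection of two pairs, and so it is distinguished.

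Summing over the three collections, the sections and the stages, we use $O(qn/2^{j_0})=O(\gamma^{1/4}n)$ paths.
\end{proof}

For Theorem~\ref{thm:sparse} we need a version in which $S$ has many components.

\begin{lemma}\label{lem:manypaths}
Let $0<\eta<1$, $D\ge1$ and $\ell=\lceil D/\eta\rceil$. Let $S$ be a union of $k$ disjoint paths with $n$ vertices in total, where $4D\ell^4k\le\eta n$. Let $F$ be a graph on $V(S)$ with no edge of $S$ and with $\Delta(F)\le D$. Then $F$ is distinguished by at most $3\eta n$ paths in $S\cup F$.
\end{lemma}

\begin{proof}
We first show that among any $\eta n/\ell$ or more chords, some $\ell$ form the set of chords of a path in $S\cup F$. Pass to a matching of at least $\eta n/(2D\ell)\ge2\ell^3k$ of these chords.

Suppose that $\ell^2$ chords of the matching join two disjoint subpaths of $S$. By the Erd\H{o}s--Szekeres theorem, some $\ell$ of them meet the two subpaths in the same order or in opposite orders. A path can use these one after another, following $S$ in between.

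Suppose next that $\ell^3$ chords lie within one component of $S$, and regard them as intervals. If $\ell$ of the intervals are disjoint, follow the component and use these chords as shortcuts. Otherwise fewer than $\ell$ edges of $S$ meet all the intervals. One of these edges lies in $\ell^2$ intervals, and we are in the previous case.

If neither case occurs, more than $\ell k$ pairs of components are joined by the matching. The graph formed by these pairs has a path of length $\ell$, which lifts to the required path in $S\cup F$.

Now choose paths with exactly $\ell$ chords each, using no chord twice, until fewer than $\eta n$ chords are left. This takes at most $Dn/(2\ell)\le\eta n/2$ paths. For $i\in[\ell]$, let $F_i$ consist of the $i$th chords of these paths. Cover each $F_i$ in the same way until fewer than $\eta n/\ell$ of its chords are left. This takes at most $\eta n/2$ further paths. A path from the first round and a path from the second share at most one chord. Finally, take as paths the at most $2\eta n$ chords that were left over in either round.
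\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Both proofs start in the same way. Let $S$ be a union of $k$ disjoint paths of $G$ that cover its vertices. Identify $V(G)$ with $\Z_n$ so that $S\subseteq C$, and let $G'=G-E(C)$. At most $k$ edges of $C$ are missing from $G$.

Suppose that $\cP$ and $F$ are given by Lemma~\ref{lem:growing}, and that a family $\cQ$ of paths in $C\cup F$ distinguishes $F$. Then $\cP\cup\cQ$ isolates every edge of $G^*$. Indeed, $\cP$ isolates the edges outside $F$. An edge of $F$ is separated from each edge of $C$ by $\cP$, and from every other edge by $\cQ$. At the end we delete the missing edges of $C$ from all paths, at the cost of one new path for each occurrence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\ssp(G)\le(1+3\eps)n$ for large $n$. For each $\beta\in(0,1)$, choose $\rho=\rho(\beta)\ll\beta,\eps,1/k$. Apply Lemma~\ref{lem:decomp} to $G'$ with $g(\beta)=\rho(\beta)^3$, obtaining $\beta$, $H_1,\dots,H_m$, $R_0$ and $E_0$. The edges of $E_0$ are isolated by at most $\eps n$ paths in $G'$.

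Let $A$ be the set of vertices of degree more than $\rho n$ in $R_0$, so that $|A|\le2\rho^2n$. Each graph $H_j-A$ is $(\beta/2)$-robust. To see this, take a cut of $H_j-A$ with sides $Y,Y'$ and $|Y|\le|Y'|$. Then $|Y'|\ge\beta n/4$, and
\[ e(Y,Y')\ge\beta|Y||Y'|-|Y||A|\ge\beta|Y||Y'|/2. \]

Let $R$ consist of $R_0$ and the edges of $H_1,\dots,H_m$ that meet $A$. Put $r=\lceil2\rho n\rceil$ and $\eta=2\rho$. Then $e(R)\le3\rho^2n^2\le\eta rn$, and each vertex outside $A$ has degree at most $\rho n+|A|\le r$ in $R$. So Lemma~\ref{lem:growing} applies to $C$, $R$ and the graphs $H_j-A$, with $\lambda=3\rho$. It gives a family $\cP$ of at most $(1+60\rho+\eps)n$ paths, and a graph $F$ with $\Delta(F)\le101\rho n$. By Lemma~\ref{lem:chords}, $F$ is distinguished by a family $\cQ$ of $O(\rho^{1/4}n)$ paths in $C\cup F$.

All edges of $G\cup C$ are now isolated. Deleting the missing edges of $C$ creates at most $k(2+|\cQ|)$ new paths. In total we have at most
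\[ (1+60\rho+2\eps)n+2k+O(k\rho^{1/4}n)\le(1+3\eps)n \]
paths, all of them in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume $\eps<1$. Let $\eta=\eps/100$ and $c\ll\eta$, and put $k=\pc(G)$ and $r=\lceil(d+1)/\eta\rceil$. Since $k\ge1$, the hypothesis gives $n\ge1/c$ and $d+1\le(cn)^{1/5}$. Thus $n$ is large and $r/n$ is small.

Let $R=G'$, and let $A$ be the set of its vertices of degree more than $r$. Then $|A|\le\eta n$ and $e(R)\le\eta rn$. Lemma~\ref{lem:growing}, with $m=0$ and with $\eta$ in place of $\eps$, gives a family $\cP$ of at most $(1+31\eta)n$ paths and a graph $F$ with $\Delta(F)\le D:=50r$.

We have $4D\lceil D/\eta\rceil^4k=O_\eta((d+1)^5k)$, which is at most $\eta n$ by the choice of $c$. By Lemma~\ref{lem:manypaths}, at most $3\eta n$ paths in $S\cup F$ distinguish $F$. These paths use no missing edge of $C$, so deleting the missing edges creates at most $2k$ new paths. Hence $\ssp(G)\le(1+34\eta)n+2k\le(1+\eps)n$.
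\end{proof}

\section{Corollaries}\label{sec:cor}

Any bound on $\pc(G)$ can be fed into our theorems. We record some examples.

\begin{corollary}
Fix $k\ge1$ and $\alpha>0$. The bound $\ssp(G)\le(1+o(1))n$ holds for $n$-vertex graphs $G$ in each of the following classes:
\begin{enumerate}
\item graphs with independence number at most $k$;
\item regular graphs of degree at least $\alpha n$;
\item $4$-connected planar graphs;
\item graphs with at most $kn$ edges that have a spanning tree with $o(n)$ leaves.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\pc(G)\le k$ in case (i) by the Gallai--Milgram theorem~\cite{GM}, and $\pc(G)\le1/\alpha$ for large $n$ in case (ii) by a theorem of Gruslys and Letzter~\cite{GL}. In case (iii), $G$ is Hamiltonian by Tutte's theorem~\cite{Tutte}. So Theorem~\ref{thm:main} applies in these three cases. The vertices of a tree with $s$ leaves can be covered by at most $s$ disjoint paths, so (iv) follows from Theorem~\ref{thm:sparse}.
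\end{proof}

Part (ii) shows that the robust connectivity assumed in~\cite{FMS}, which yields a smaller constant there, is not needed for~\eqref{eq:goal}. Part (iii) may be compared with the bound $2n$ for all planar graphs~\cite{FHKMP}.

\section{Conclusion}\label{sec:conclusion}

We have not proved~\eqref{eq:goal} for all connected graphs. Nor do our theorems lower the constant for arbitrary graphs, because the graphs produced by P\'osa rotations may have bounded order.

A full solution will have to say something exact about small graphs. Take many copies of a connected graph $H$, and join one vertex of each copy to a new central vertex. Every path then meets at most two copies, and meets each in a subpath. So~\eqref{eq:goal} for connected graphs would imply that $\ssp(H)\le2|V(H)|$ for every graph $H$. Whether this last inequality holds is a question from~\cite{BBDNS}.

These examples, like disjoint copies of $K_4$, have $\pc(G)=\Omega(n)$. This suggests a common extension of our two theorems.

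\begin{question}
Does $\pc(G)=o(n)$ imply $\ssp(G)\le(1+o(1))n$, with no restriction on the number of edges?
\end{question}

One can also ask whether the error term in Theorem~\ref{thm:main} is needed.

\begin{question}
Does every $n$-vertex graph $G\ne K_4$ with a Hamiltonian path satisfy $\ssp(G)\le n$?
\end{question}

\end{document}
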